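\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{The number of stable sliding vector fields on intersections of discontinuity sets of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sliding on the transverse intersection of $m$ discontinuity sets of a piecewise smooth system, defining sliding and its stability through the multilinear regularization. For $m=2$, Kaklamanos and Kristiansen showed that at most one sliding vector field is stable. We prove that, for every $m$, the number of stable sliding vector fields is at most the number of permutations of $m$ letters with at most $(m-1)/2$ descents. For even $m$ this bound equals $m!/2$, and we show that it is attained for every choice of regularization functions. In odd codimension, more than half of the $m!$ possible sliding vector fields can be stable. The bound is attained for $m=3,5,7$, where it equals $5$, $93$ and $3728$. For the remaining odd $m$ we do not find the exact maximum, but we show that it exceeds $m!/2$ by a quantity of order $m!/\sqrt m$, which we determine up to an asymptotic factor $\sqrt3$.
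\end{abstract}

\section{Introduction}

A piecewise smooth (PWS) system is an ordinary differential equation whose right hand side jumps across a collection of hypersurfaces. If the vector fields on the two sides of one such hypersurface both point towards it, Filippov's convention \cite{Filippov} continues the motion by a unique sliding vector field. Models with several switches, such as relay controllers and gene regulatory networks, have several discontinuity sets. Where $m$ of these meet transversally there are $2^m$ adjacent vector fields, and the convention no longer selects one motion.

A standard remedy is to replace each switch by a steep monotone function. The adjacent vector fields are then interpolated multilinearly. This is the blending of Alexander and Seidman \cite{AS}, and it produces the canopy of Jeffrey \cite{Jeffrey}. Sliding vector fields correspond to equilibria of an $m$-dimensional layer problem, and they inherit a notion of stability from these equilibria. By B\'ezout's theorem for multilinear equations, at most $m!$ of the equilibria are isolated. The stable ones describe sliding motions that attract an open set of nearby solutions, so their number measures how far the motion along the intersection is from being unique.

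The case $m=2$ is well understood. Guglielmi and Hairer \cite{GH15} classified the transitions generated by the layer problem. Kaklamanos and Kristiansen \cite{KK} described the geometry of the canopy and proved that, although two sliding vector fields can coexist, at most one is stable \cite[Theorem 3]{KK}. Less is known for $m\ge3$. Partial results on the solutions near such intersections are given in \cite{GH23}. Buzzi, Panazzolo and da Silva \cite{BPS} desingularize regularizations of arbitrary normal crossings and study examples with $m=2$ and $m=3$. We are not aware of any earlier extension of the bound of \cite{KK} to $m\geq 3$.

In this paper, we give such an extension for every $m$, see Theorem~\ref{thm:main}. The bound is a sum of Eulerian numbers. It is optimal for all even $m$ and all $m\le8$, and it is asymptotically optimal as $m\to\infty$. The answer depends on the parity of $m$. In even codimension, at most half of the $m!$ possible sliding vector fields are stable, as in \cite{KK}. This fails in every odd codimension: for $m=3$, five out of six can be stable.

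Our methods have several sources. The upper bound adapts Khovanskii's proof of the Petrovskii--Oleinik inequalities for polynomial vector fields \cite{Kh79}, which combines the Euler--Jacobi formula with the signature of a quadratic form, to a product of projective lines. The idea of cutting a grid of zeros of alternating sign by a hypersurface, which is then sent to infinity, also comes from \cite{Kh79}. Stabilization of a matrix by a diagonal factor goes back to Fisher and Fuller \cite{FF}. Signed counts of real zeros of sparse systems are studied, with other aims, in \cite{SS,Bihan}. The main work here is to construct multilinear systems with $m!$ real zeros in which we control both the signs of the Jacobians and enough of their minors to stabilize all zeros of one sign simultaneously.

The paper is organized as follows. Section~\ref{sec:prelim} defines sliding and states the main theorem. The upper bound is proved in Section~\ref{sec:upper}. In Section~\ref{sec:tower} we construct systems with $m!$ sliding vector fields, and in Section~\ref{sec:stab} we study their stability. This settles even codimension and codimension three, and reduces the other lower bounds to the signed counts of Section~\ref{sec:odd}. Section~\ref{sec:concl} discusses what remains open.

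\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$ and use local coordinates $(x,y)\in\R^d\times\R^m$, $d\ge1$, in which the discontinuity sets are $\{y_j=0\}$, $j\in[m]$. Their intersection is $\Lambda=\{y=0\}$. For each $s\in\{-1,1\}^m$, let $X_s=(\alpha_s,\beta_s)$ be a smooth vector field with values in $\R^d\times\R^m$. The PWS system is
\begin{equation}\label{eq:pws}
(\dot x,\dot y)=X_s(x,y)\quad\text{if } s_jy_j>0\text{ for all }j\in[m].
\end{equation}

\subsection{Regularization and the definition of sliding}

\begin{definition}
A \textnormal{regularization function} is a smooth nondecreasing function $\phi:\R\to[-1,1]$ with limits $\pm1$ at $\pm\infty$, such that $\phi'>0$ wherever $|\phi|<1$.
\end{definition}

In \cite{KK} it is also required that $\phi(1/r)$ extends smoothly to $r=0$ from either side. Our results hold with or without this condition, because the functions constructed below are translates of $\tanh$ near $\pm\infty$.

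Given regularization functions $\phi_1,\dots,\phi_m$, the regularization of \eqref{eq:pws} is
\[
X_\varepsilon=\sum_s\nu_s\big(\phi_1(y_1/\varepsilon),\dots,\phi_m(y_m/\varepsilon)\big)X_s,
\qquad \nu_s(u)=\prod_{j=1}^m\frac{1+s_ju_j}{2}.
\]
Passing to $\hat y=y/\varepsilon$ and the fast time $t/\varepsilon$, and setting $\varepsilon=0$, gives the layer problem
\begin{equation}\label{eq:layer}
x'=0,\qquad \hat y'=F_x\big(\phi_1(\hat y_1),\dots,\phi_m(\hat y_m)\big),\qquad F_x(u)=\sum_s\nu_s(u)\beta_s(x,0).
\end{equation}
At an equilibrium with $u_j=\phi_j(\hat y_j)\in(-1,1)$, the Jacobian of the $\hat y$-equation is $DF_x(u)P(u)$, where
\[
P(u)=\diag\big(p_1(u_1),\dots,p_m(u_m)\big),\qquad p_j=\phi_j'\circ\phi_j^{-1}>0 .
\]
For $m=2$, the following is the regularization-based definition of \cite{KK}.

\begin{definition}\label{def:slide}
Each zero $u\in(-1,1)^m$ of $F_x$ defines a \textnormal{sliding vector field} at $(x,0)\in\Lambda$, with value $\sum_s\nu_s(u)\alpha_s(x,0)$. It is \textnormal{stable} if all eigenvalues of $DF_x(u)P(u)$ have negative real part.
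\end{definition}

Let $\M_n$ be the space of real \emph{multi-affine} polynomials in $u_1,\dots,u_n$, that is, polynomials of degree at most one in each variable. Then $F_x\in\M_m^m$. Conversely, every $F\in\M_m^m$ arises from the piecewise constant system with $\beta_s=F(s)$.

We count sliding vector fields by counting zeros. Counting their distinct values would give the same maxima. Indeed, if the first component of $\alpha_s$ is $c\cdot s$, then the first component of the sliding vector is $c\cdot u$, and a generic $c\in\R^m$ separates any finite set of zeros.

\subsection{The number of stable sliding vector fields}

Let $\mu_m$ be the supremum of the number of stable sliding vector fields at a point of $\Lambda$, over all systems \eqref{eq:pws} and all regularization functions. The result of \cite{KK} is that $\mu_2=1$.

The Eulerian number $A(m,j)$ counts the permutations of $[m]$ with $j$ descents. We use the classical identities \cite{Stanley}
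\begin{equation}\label{eq:euler}
\sum_{k\ge0}(k+1)^mt^k=\frac{\sum_{j=0}^{m-1}A(m,j)t^j}{(1-t)^{m+1}},\qquad A(m,j)=A(m,m-1-j).
\end{equation}
Put
\[
N_m=\sum_{j\le(m-1)/2}A(m,j)=
\begin{cases}
\frac12m!& m\text{ even},\\[2pt]
\frac12m!+\frac12A\big(m,\frac{m-1}2\big)& m\text{ odd},
\end{cases}
\]
and, for $m\geq3$, let $B_m$ be the largest coefficient of the polynomial
\[
Q_m(t)=\prod_{k=3}^m\big(\lceil k/2\rceil+\lfloor k/2\rfloor t\big).
\]

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] For every $m\geq1$ we have $\mu_m\le N_m$.
\item[(b)] For every $m\ge2$ and all regularization functions $\phi_1,\dots,\phi_m$, there is a piecewise constant system with $m!$ sliding vector fields, of which $m!/2$ are stable. In particular, $\mu_m=m!/2$ for all even $m$.
\item[(c)] For $m=1,3,5,7$ we have $\mu_m=N_m$.
\item[(d)] For all odd $m\ge3$ we have $\mu_m\ge m!/2+B_m$. As $m\to\infty$ through odd values,
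\[
\sqrt{\frac2\pi}-o(1)\le\sqrt m\left(\frac{2\mu_m}{m!}-1\right)\le\sqrt{\frac6\pi}+o(1).
\]
\end{enumerate}
\end{theorem}

The first values are
\[
\begin{array}{c|cccccccc}
m&1&2&3&4&5&6&7&8\\\hline
m!&1&2&6&24&120&720&5040&40320\\
\mu_m&1&1&5&12&93&360&3728&20160
\end{array}
\]
Part (a) involves no genericity assumption. The examples behind (b)--(d) persist under small perturbations of the $X_s$, since stable equilibria are hyperbolic. By Fenichel's theorem \cite{Fenichel}, each of their stable sliding vector fields gives an attracting slow manifold of $X_\varepsilon$ for small $\varepsilon>0$.

\section{An upper bound on the number of stable sliding vector fields}\label{sec:upper}

Since $\det P>0$, a stable sliding vector field satisfies $(-1)^m\det DF_x(u)>0$. Theorem~\ref{thm:main}(a) is therefore a consequence of the following statement, which does not involve the regularization functions.

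\begin{proposition}\label{prop:upper}
Let $F\in\M_m^m$, and let $n_\pm$ be the number of zeros of $F$ in $\R^m$ with $\pm\det DF>0$. Then $n_++n_-\le m!$ and $n_\pm\le N_m$.
\end{proposition}

\begin{proof}
The case $m=1$ is clear, so let $m\ge2$. We regard the $F_i$ as sections of $\mathcal O(1,\dots,1)$ on $Y=(\mathbb{CP}^1)^m$.

\emph{Reduction to the generic case.} Call $F$ generic if all its zeros in $Y$ lie in $\mathbb C^m$ and are nondegenerate. As $Y$ is projective, the non-generic systems form a Zariski closed set. This set is proper: the system $F_i=\prod_j(u_j-i)$, whose zeros are the permutations of $(1,\dots,m)$, is generic. Nondegenerate real zeros, and the signs of their Jacobians, persist under small real perturbations. We may thus assume that $F$ is generic. Let $Z$ be its finite set of complex zeros.

\emph{The Euler--Jacobi formula.} Let $R_k$ be the space of real polynomials of degree at most $k$ in each variable. For $g\in R_{m-2}$, the form $g\,du_1\wedge\dots\wedge du_m/(F_1\cdots F_m)$ has no poles on $Y$ beyond the zero divisors of the sections $F_i$. This is seen by substituting $u_j=1/w_j$. For such a form on a compact complex manifold, with the $m$ divisors meeting in a finite set, the local residues sum to zero \cite[Chapter 5, \S1]{GriffithsHarris}. Hence
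\begin{equation}\label{eq:EJ}
\sum_{z\in Z}\frac{g(z)}{\det DF(z)}=0\qquad\text{for all }g\in R_{m-2}.
\end{equation}

\emph{A dimension count.} Let $V_k$ be the image of $R_k$ in $\mathcal A=\R[u]/(F_1,\dots,F_m)$. The graded ring $R=\bigoplus_{k\geq0}R_k$ is the semigroup ring of the lattice points in the cone over the unit cube. Normal affine semigroup rings are Cohen--Macaulay \cite{Hochster}, so every homogeneous system of parameters of $R$ is a regular sequence. Let $e\in R_1$ be the constant polynomial $1$. As a section, $e$ vanishes exactly on $Y\setminus\mathbb C^m$. Thus $F_1,\dots,F_m,e$ have no common zero on $Y$, and they form such a system of parameters.

By \eqref{eq:euler}, the ring $R/(F_1,\dots,F_m)$ has Hilbert series $\sum_jA(m,j)t^j/(1-t)$. Since $e$ is not a zero divisor in this ring, its part of degree $k$ embeds in $\mathcal A$, with image $V_k$. Therefore
\begin{equation}\label{eq:dim}
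\dim V_k=\sum_{j\le k}A(m,j),\qquad\dim\mathcal A=m!.
\end{equation}

\emph{The signature.} Let $c$ be the number of conjugate pairs of non-real zeros. All zeros are nondegenerate, so $\mathcal A\cong\R^{n_++n_-}\times\mathbb C^c$, and $n_++n_-+2c=m!$. The real quadratic form
\[
\mathcal B(g)=\sum_{z\in Z}\frac{g(z)^2}{\det DF(z)}
\]
on $\mathcal A$ has $n_++c$ positive and $n_-+c$ negative squares. By \eqref{eq:EJ}, it vanishes on $V_k$ for $k=\lfloor m/2\rfloor-1$. A subspace on which $\mathcal B$ is definite meets $V_k$ only in $0$. Using \eqref{eq:dim} and the symmetry in \eqref{eq:euler}, we get
\[
n_\pm+c\le m!-\dim V_k=\sum_{j\ge\lfloor m/2\rfloor}A(m,j)=N_m.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:even}
If $m$ is even and $F$ has $m!$ nondegenerate real zeros, then $n_+=n_-=m!/2$. At a zero with $\det DF<0$, the matrix $DF\,P$ has a positive and a negative eigenvalue, whatever the regularization. For $m=2$ this recovers the result of \cite{KK} that one of two coexisting sliding vector fields is of saddle type.
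\end{remark}

\section{Systems with the maximal number of sliding vector fields}\label{sec:tower}

For $F\in\M_n^n$ and $S\subseteq[n]$, define the \emph{flag minor}
\[
\Delta_S=\det\left(\frac{\partial F_k}{\partial u_j}\right)_{1\le k\le|S|,\ j\in S},\qquad\Delta_\emptyset=1,
\]
with the columns in increasing order.

\begin{definition}
A \textnormal{full system} of order $n$ is a map $F\in\M_n^n$ with a set $Z$ of $n!$ real zeros at which all flag minors are nonzero. For $z\in Z$ we put $\sigma(z)=\sgn\det DF(z)$.
\end{definition}

The next lemma adds one variable $t=u_{n+1}$ and splits every zero into $n+1$ zeros. It comes in two types. We set $q_k(t)=t^k$ for $0\le k<n$, and
\[
q_n(t)=t^n\quad\text{(type I)},\qquad q_n(t)=\prod_{i=1}^n(t-i)\quad\text{(type II)}.
\]
In both cases $q_k'(i)\ne0$ for $k\in[n]$ and $i\in[n+1]$.

\begin{lemma}\label{lem:ext}
Let $(F,Z)$ be a full system of order $n$, and let $g\in\M_n$ have no zero in $Z$. For all small $\delta>0$ there is a full system $\tilde F$ of order $n+1$, with zeros
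\[
z^i=(z+O(\delta),\,i),\qquad z\in Z,\quad i\in[n+1],
\]
and with the following properties.
\begin{enumerate}
\item[(i)] $\sigma(z^i)=(-1)^{n+1-i}\sigma(z)\sgn g(z)$.
\item[(ii)] For $S\subseteq[n]$ we have $\sgn\tilde\Delta_S(z^i)=\sgn\Delta_S(z)$. If $|S|<n$, then also
\[
\sgn\tilde\Delta_{S\cup\{n+1\}}(z^i)=\sgn\big(g(z)\,q_{|S|+1}'(i)\,\Delta_S(z)\big).
\]
\item[(iii)] Given $f\in\M_n$, an affine function $\lambda(t)$ and real numbers $T_1,\dots,T_{n+1}$, there is $\tilde f\in\M_{n+1}$, depending on $\delta$, such that
\[
\tilde f(z^i)\to\lambda(i)f(z)+T_i\,g(z)\quad\text{as }\delta\to0.
\]
\item[(iv)] In type II, $\tilde F_{n+1}$ is a nonzero constant multiple of $(t-n-1)F_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta_k=\delta^{n+1-k}$ and $p(t)=\prod_{i=1}^{n+1}(t-i)$. Let $L$ be the linear map from polynomials in $t$ of degree at most $n$ to $\M_n$ given by
\[
L(1)=g,\qquad L(q_k)=-F_k/\delta_k\quad(k\in[n]).
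\]
We define
\[
\tilde F_k=-\delta_k\big(L(t^k)-tL(t^{k-1})\big)\quad(k\in[n]),\qquad
\tilde F_{n+1}=tL(q_n)+L(p-tq_n).
\]
These polynomials are multi-affine in $(u,t)$. In type II we have $p-tq_n=-(n+1)q_n$, which gives (iv).

For a polynomial $r$ of degree at most $n$, let $E(r)=L(r)-r(t)g$. Then $E(1)=0$ and
\[
\tilde F_k=-\delta_k\big(E(t^k)-tE(t^{k-1})\big),\qquad\tilde F_{n+1}=pg+tE(q_n)+E(p-tq_n).
\]
It follows that $\tilde F=U(t)G$, where $U(t)$ is a lower triangular polynomial matrix with unit diagonal, and
\[
G_k=-\delta_kE(q_k)=F_k+\delta_kq_k(t)g\quad(k\in[n]),\qquad G_{n+1}=p(t)g.
\]
So $\tilde F$ and $G$ have the same zeros, and the same flag minors at these zeros.

Setting $t=i$ and applying the implicit function theorem at $z$ gives the zero $z^i$ of $G$. At this zero, the rows of $DG$ are
\[
\Big(\nabla F_k(z)+O(\delta),\ \delta_k\big(q_k'(i)g(z)+O(\delta)\big)\Big)\quad(k\in[n]),\qquad
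\big(0,\ p'(i)g(z)+O(\delta)\big).
\]
Since $\sgn p'(i)=(-1)^{n+1-i}$, we obtain (i) and the first part of (ii). For the second part, let $k=|S|+1$ and expand the minor along its last column. As $\delta_l\le\delta\,\delta_k$ for $l<k$, the result is
\[
\tilde\Delta_{S\cup\{n+1\}}(z^i)=\delta_k\big(q_k'(i)g(z)\Delta_S(z)+O(\delta)\big).
\]
This proves (ii) and shows that $\tilde F$ is full.

For (iii), take $r$ of degree at most $n$ with $r(i)=T_i$, and put $\tilde f=\lambda(t)f+L(r)$. The polynomial $E(r)$ is a linear combination of $G_1,\dots,G_n$, so $L(r)=T_i\,g$ at $z^i$.
\end{proof}

We call $g$ the \emph{weight} of the extension, and we refer to the zeros $z^i$ with a fixed $i$ as \emph{sheet $i$}. A \emph{tower} is a full system obtained from $F=(u_1)$ by successive extensions.

\section{Stability of the sliding flow}\label{sec:stab}

We will stabilize zeros by separating time scales, as in \cite{FF}.

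\begin{lemma}\label{lem:scales}
Let $J_\delta$ be a family of real $m\times m$ matrices. Suppose that, for each $k\in[m]$, the sum of the principal minors of order $k$ is $\delta^{k(k-1)/2}(c_k+o(1))$ as $\delta\to0^+$, with $c_k\ne0$. Put $c_0=1$. Then, for small $\delta$, the eigenvalues of $J_\delta$ are real and equal to $\delta^{k-1}(c_k/c_{k-1}+o(1))$, $k\in[m]$.
\end{lemma}

\begin{proof}
Evaluate the characteristic polynomial at $\delta^{k-1}\xi$. The term containing the minors of order $l$ carries the power $l(l-1)/2+(k-1)(m-l)$ of $\delta$, which is least exactly for $l=k-1$ and $l=k$. After division by this least power, the polynomial converges to $\pm\xi^{m-k}(c_{k-1}\xi-c_k)$. The limit changes sign at $c_k/c_{k-1}$, which gives the $k$th eigenvalue. The $m$ eigenvalues so obtained are distinct for small $\delta$.
\end{proof}

\subsection{Prescribed regularization functions}

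\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $F$ be a tower of order $m$ whose extensions are all of type I and have weight $1$. Replacing $F(u)$ by $F(cu)$ with $c>0$ large, we may assume that $Z\subset(-1,1)^m$. By Lemma~\ref{lem:ext}(i) for $n=1$, the system of order two has one zero of each sign. By the same formula, exactly half of the zeros of $F$ have $\sigma=1$. By Lemma~\ref{lem:ext}(ii), $\Delta_S>0$ on $Z$ whenever $1\notin S$.

Put $S_k=\{m-k+1,\dots,m\}$, and define $H\in\M_m^m$ by
\[
H_{m+1-k}=-(-\delta)^{k-1}F_k,\qquad k\in[m].
\]
This map has the same zeros as $F$. Fix $z\in Z$. The principal minor of $-DH(z)P(z)$ on a set $S$ is a constant times $\delta^{\sum_{j\in S}(m-j)}$. Among sets of size $k$, the exponent is least only for $S=S_k$. For this set, the signs of the factors $(-\delta)^{l-1}$ cancel the sign caused by reversing the rows. Lemma~\ref{lem:scales} thus applies with
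\[
c_k=\Delta_{S_k}(z)\prod_{j\in S_k}p_j(z_j).
\]
Here $c_1,\dots,c_{m-1}>0$ and $\sgn c_m=\sigma(z)$. For small $\delta$, the zeros with $\sigma=1$ are therefore stable nodes of the layer problem defined by $H$. The others are saddles with one unstable direction.
\end{proof}

\subsection{Choosing the regularization functions}

We say that an $m\times m$ matrix has a \emph{positive chain} if its principal minors are positive on some sets $S_1\subset\dots\subset S_m=[m]$ with $|S_k|=k$.

\begin{lemma}\label{lem:chain}
If $H\in\M_m^m$ has $N$ real zeros at which $DH$ has a positive chain, then $\mu_m\ge N$. The chain may depend on the zero.
\end{lemma}

\begin{proof}
The hypothesis persists under small perturbations of $H$. Suppose that two of the zeros, $z\ne z'$, satisfy $z_j=z'_j$. Choose $l$ with $z_l\ne z_l'$, and add to $H$ a small multiple of $(u_l-z_l')DH(z)e_j$, where $e_j$ is the $j$th unit vector. This fixes $z'$ and, to first order, moves $z$ in the direction $\pm e_j$. After finitely many such perturbations, the $j$th coordinates of the $N$ zeros are distinct for each $j$. Replacing $H(u)$ by $H(cu)$ with $c>0$ large puts the zeros in $(-1,1)^m$.

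For each zero $z$, let $P_z$ be the diagonal matrix with entry $\delta^{k-1}$ at the position $S_k\setminus S_{k-1}$ given by its chain, where $S_0=\emptyset$. By Lemma~\ref{lem:scales}, $DH(z)P_z$ has positive eigenvalues for small $\delta$. Choose smooth functions $p_j>0$ on $(-1,1)$ such that $p_j(z_j)=(P_z)_{jj}$ for all $N$ zeros, and $p_j(v)=1-v^2$ near $v=\pm1$. The solutions of $\phi_j'=p_j(\phi_j)$, $\phi_j(0)=0$, are regularization functions with $P(z)=P_z$. The system defined by $-H$ then has $N$ stable sliding vector fields.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c) for $m=1,3$]
For $m=1$, take $F=-u_1$. For $m=3$, take
\[
H(u)=\begin{pmatrix}-1&2&-1\\5&-7&1\\-2&3&-1\end{pmatrix}
\begin{pmatrix}u_1(u_2-1)(u_3+1)\\u_2(u_3-1)(u_1+1)\\u_3(u_1-1)(u_2+1)\end{pmatrix}.
\]
Apart from the origin, $H$ has the following five zeros, each with a positive chain.
\[
\begin{array}{c|cc|c}
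\text{zero}&S_1&S_2&\text{minors of $DH$ on }S_1,S_2,S_3\\\hline
(1,1,1)&\{2\}&\{2,3\}&10,\ 4,\ 8\\
(-1,-1,-1)&\{2\}&\{2,3\}&2,\ 12,\ 8\\
(0,-1,1)&\{1\}&\{1,3\}&4,\ 4,\ 4\\
(1,0,-1)&\{1\}&\{1,3\}&1,\ 1,\ 4\\
(-1,1,0)&\{3\}&\{1,3\}&4,\ 4,\ 4
\end{array}
\]
Lemma~\ref{lem:chain} gives $\mu_3\ge5=N_3$.
\end{proof}

\subsection{Reduction to a signed count in odd codimension}

For a full system $(F,Z)$ and a function $f$ with no zero in $Z$, define
\[
\Sigma(f)=\sum_{z\in Z}\sigma(z)\sgn f(z).
\]
We call a tower \emph{admissible} if all its extensions are of type II, and those that introduce $u_2,u_3,u_4$ have weight $1$.

\begin{proposition}\label{prop:real}
Let $m\ge5$ be odd, let $(F,Z)$ be an admissible tower of order $m$, and let $f\in\M_m$ have no zero in $Z$. Then
\[
\mu_m\ge\tfrac12\big(m!+|\Sigma(f)|\big).
\]
\end{proposition}

\begin{proof}
Replacing $f$ by $-f$ if necessary, we may assume that $\Sigma(f)\ge0$.

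\emph{Step 1: the signs of the flag minors.} Fix $z\in Z$. For $j\ge2$, let $\eta_j$ be the sign of the weight that introduces $u_j$, evaluated at the zero of order $j-1$ from which $z$ descends. Put $\eta_1=1$. Then $\eta_1=\dots=\eta_4=1$.

Let $S$ have largest element $j$, and suppose that $S$ omits some element of $[j-1]$. By Lemma~\ref{lem:ext}(ii),
\[
\sgn\Delta_S=\kappa\,\eta_j\sgn\Delta_{S\setminus\{j\}},\qquad\kappa=\pm1.
\]
Here $\kappa=1$ if $S$ omits at least two elements of $[j-1]$. Also $\kappa=1$ if $j=2$, because $q_1'=1$. If $S$ omits exactly one element of $[j-1]$, then $\kappa$ depends only on $z$ and $j$. Together with $\Delta_{\{1\}}>0$, this gives
\begin{equation}\label{eq:flags}
\sgn\Delta_{[m]\setminus\{1\}}=\sgn\Delta_{[m]\setminus\{2\}},\qquad
\sgn\Delta_S=\prod_{j\in S}\eta_j\quad\text{if }|S\cap[3]|\le1.
\end{equation}

\emph{Step 2: an inversion.} By Lemma~\ref{lem:ext}(iv), $F_m=C\prod_j(u_j-\gamma_j)$ for constants $C\neq0$ and $\gamma_j$. For small $\delta>0$, the system
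\[
G=(F_1,\dots,F_{m-1},F_m-\delta f)
\]
has a zero near each $z\in Z$, with the same signs of all flag minors. At this zero $F_m=\delta f$, which is nonzero and has sign $\zeta=\sgn f(z)$. In particular $u_j\neq\gamma_j$ there, for all $j$.

Put $v_j=-1/(u_j-\gamma_j)$ and $H(v)=G(u)/F_m(u)$. Expanding $G$ in products of the $u_j-\gamma_j$ shows that $H$ is multi-affine in $v$. At the $m!$ zeros just found,
\[
DH=F_m^{-1}\,DG\,\diag(v_1^{-2},\dots,v_m^{-2}).
\]
The sign of $\Delta_S$ is thus multiplied by $\zeta^{|S|}$. From now on, $\Delta_S$ denotes a flag minor of $H$. Then \eqref{eq:flags} holds with $\omega_j=\zeta\eta_j$ in place of $\eta_j$, and $\omega_1=\dots=\omega_4$. Since $m$ is odd, $\sgn\det DH=\zeta\sigma(z)$. Hence $\det DH>0$ at $\frac12(m!+\Sigma(f))$ zeros. It remains to find one constant matrix $W$ such that $W\,DH$ has a positive chain at all of them.

\emph{Step 3: an auxiliary matrix.} For a square matrix $a$, let $a_S$ be the minor formed by the first $|S|$ rows and the columns in $S$. The matrix
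\[
b=\begin{pmatrix}1&1&1&-1\\1&1&-1&0\\1&-1&0&0\\-1&0&0&0\end{pmatrix}
\]
has the minors
\begin{equation}\label{eq:b}
b_1=b_2=b_3=b_{14}=b_{24}=b_{234}=b_{1234}=1,\qquad b_4=b_{34}=b_{134}=-1.
\end{equation}
Let $a$ be the $m\times m$ matrix whose first four columns are those of $b$, extended by zeros, and whose other entries are $a_{kj}=(-\beta/j)^{k-1}$ for $j\in K_0=\{5,\dots,m\}$. For $I$ as in \eqref{eq:b} and $K\subseteq K_0$, expand $a_{I\cup K}$ along the columns in $K$. The highest power of $\beta$ comes from the last $|K|$ rows of the minor. That term is the product of $b_I$, of $\prod_{j\in K}(-\beta/j)^{|I|}$, and of a positive Vandermonde determinant. We fix $\beta>0$ so large that, for all these $I$ and $K$,
\begin{equation}\label{eq:a}
\sgn a_{I\cup K}=(-1)^{|I||K|}\,b_I.
\end{equation}

\emph{Step 4: the chain.} Fix a zero with $\det DH>0$, and call a set $S$ \emph{good} if $a_S\Delta_S>0$. The set $[m]$ is good. Using \eqref{eq:flags}--\eqref{eq:a}, we remove elements one at a time and keep the set good.
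\begin{enumerate}
\item On the two sets $\{i,3,4\}\cup K_0$, $i=1,2$, the minors $\Delta_S$ have equal signs and the minors $a_S$ have opposite signs. So one of the sets is good. Fix the corresponding $i$.
\item For the same reason, one of $\{i,4\}\cup K_0$ and $\{3,4\}\cup K_0$ is good. Write it as $\{l,4\}\cup K_0$, with $l\in[3]$.
\item For $S=\{l,4\}\cup K$ we have $\sgn(a_S\Delta_S)=b_{l4}\prod_{j\in K}\omega_j$. We can therefore remove, in turn, all $j\in K_0$ with $\omega_j=1$. Let $K_1$ be what remains of $K_0$.
\item Since $b_l=-b_4$ and $\omega_l=\omega_4$, one of $\{l\}\cup K_1$ and $\{4\}\cup K_1$ is good. Write it as $\{l'\}\cup K_1$.
\item For $S=\{l'\}\cup K$ we have $\sgn(a_S\Delta_S)=b_{l'}\omega_1\prod_{j\in K}(-\omega_j)$. As $\omega_j=-1$ on $K_1$, we can remove all elements of $K_1$ in turn.
\end{enumerate}
This produces a chain of good sets of sizes $m,m-1,\dots,1$.

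Finally, let $W=a^T\diag(1,\theta,\dots,\theta^{m-1})$. By the Cauchy--Binet formula, the principal minor of $W\,DH$ on a set $S$ of size $k$ is
\[
\theta^{k(k-1)/2}\big(a_S\Delta_S+O(\theta)\big).
\]
For small $\theta>0$, the Jacobian of $WH$ therefore has a positive chain at each of the zeros with $\det DH>0$. The result follows from Lemma~\ref{lem:chain}.
\end{proof}

\section{Signed counts in odd codimension}\label{sec:odd}

\subsection{A lower bound for all odd $m$}

\begin{lemma}\label{lem:levels}
For each $n\ge2$ there are an admissible tower $(F,Z)$ of order $n$, a polynomial $h\in\M_n$ and integers $\ell(z)$, $z\in Z$, such that
\[
|h(z)-\ell(z)|<\tfrac12,\qquad\sigma(z)=(-1)^{\ell(z)},\qquad
\sum_{z\in Z}t^{\ell(z)}=\prod_{k=2}^n\big(\lceil k/2\rceil+\lfloor k/2\rfloor t\big).
\]
\end{lemma}

\begin{proof}
Start with $h=\ell=0$ in order one, and use extensions of type II with weight $1$. To pass from order $n$ to order $n+1$, let $T_i\in\{0,1\}$ be congruent to $n+1-i$ modulo $2$, and put $\ell(z^i)=\ell(z)+T_i$. Lemma~\ref{lem:ext}(iii) gives a polynomial with limiting values $h(z)+T_i$, and Lemma~\ref{lem:ext}(i) gives the signs. Exactly $\lceil(n+1)/2\rceil$ of the $T_i$ are zero.
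\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
Since $B_3=2$, the lower bound for $m=3$ has already been proved. Let $m\ge5$, take the tower of Lemma~\ref{lem:levels}, and write $Q_m=\sum_lC_lt^l$. There are $C_l+C_{l-1}$ zeros with $\ell=l$. The sum of $\sigma$ over the zeros with $\ell\le l$ is therefore $(-1)^lC_l$, and the sum over all zeros is $0$. It follows that
\[
\big|\Sigma\big(h-l-\tfrac12\big)\big|=2C_l,
\]
and Proposition~\ref{prop:real} gives $\mu_m\ge m!/2+B_m$.

For the asymptotics we use the following local limit theorem \cite{Bender,Pitman}. Consider a sequence of polynomials with nonnegative coefficients and only real zeros, and normalize the coefficients to probability distributions. If the variances $v$ tend to infinity, then the largest probability is asymptotic to $(2\pi v)^{-1/2}$. For $Q_m$ we have $Q_m(1)=m!/2$ and $v=m/4+O(1)$. The Eulerian polynomial has only real zeros, variance $(m+1)/12$, and its largest coefficient in the middle \cite{Pitman}. Hence
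\[
\frac{2B_m}{m!}\sim\sqrt{\frac2{\pi m}},\qquad\frac{A\big(m,\frac{m-1}2\big)}{m!}\sim\sqrt{\frac6{\pi m}}.
\]
Together with part (a), this proves the claim.
\end{proof}

\subsection{Codimensions five and seven}

To reach the upper bound we use nonconstant weights. Consider an extension of a full system of order $n$ with weight $g$, and polynomials $\tilde f_1,\dots,\tilde f_k$ given by Lemma~\ref{lem:ext}(iii). Suppose that none of their limiting values is zero. By Lemma~\ref{lem:ext}(i), for small $\delta$, sheet $i$ contributes
\begin{equation}\label{eq:sheet}
(-1)^{n+1-i}\,\Sigma\Big(g\prod_{l=1}^k\big(\lambda_l(i)f_l+T_{l,i}\,g\big)\Big)
\end{equation}
to $\Sigma(\tilde f_1\cdots\tilde f_k)$. The signed count in \eqref{eq:sheet} refers to the system of order $n$.

\begin{lemma}\label{lem:two}
Let $m=2r+1\ge5$, and let $(F,Z)$ be an admissible tower of order $m-2$. Let $f_1,f_2,g\in\M_{m-2}$ and $\tau\in\R$, with $g=1$ if $m=5$. Suppose that $f_1$, $f_2$, $g$ and $f_1+\tau g$ have no zero in $Z$, and put
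\[
D=(r+1)\,|\Sigma(f_1f_2g)|+(r-1)\,|\Sigma(f_1+\tau g)|.
\]
Then there is an admissible tower of order $m-1$ with $\tilde f,\tilde g\in\M_{m-1}$ such that $\Sigma(\tilde f\tilde g)=D$. Moreover, there is an admissible tower of order $m$ with $f\in\M_m$ such that $\Sigma(f)=(r+1)D$.
\end{lemma}

\begin{proof}
Changing the sign of $f_2$ if necessary, we may assume that $\Sigma(f_1f_2g)\ge0$. Extend with weight $g$. There are $2r$ sheets, and the sign in \eqref{eq:sheet} is $(-1)^i$. Choose $\tilde f$ and $\tilde g$ with the limiting values
\[
(\tilde f,\tilde g)\to
\begin{cases}
\big(f_1,\ (i-\frac32)f_2\big)&\text{if $i=1$ or $i$ is even},\\[2pt]
\big(f_1+\tau g,\ (i-\frac32)f_2+Mg\big)&\text{if $i\ge3$ is odd},
\end{cases}
\]
where $|M|$ is large. Each of the $r+1$ sheets of the first kind contributes $\Sigma(f_1f_2g)$. Each of the other $r-1$ sheets contributes $-\sgn(M)\,\Sigma(f_1+\tau g)$. With the appropriate sign of $M$, we get $\Sigma(\tilde f\tilde g)=D$.

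Now extend with weight $\tilde g$. There are $2r+1$ sheets, and the sign in \eqref{eq:sheet} is $(-1)^{i-1}$. Choose $f$ with limiting values $\tilde f$ on the odd sheets and $\tilde f+M'\tilde g$ on the even sheets, where $M'>0$ is large. Each of the $r+1$ odd sheets contributes $D$. Each even sheet contributes $-\Sigma(1)$, which is zero by Remark~\ref{rem:even} because the order $2r$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c) for $m=5,7$]
In the tower of order three from Lemma~\ref{lem:levels}, the values $\ell=0,1,2$ occur $2,3,1$ times. For $f_1=h-\frac12$, $f_2=h-\frac32$, $g=1$ and $\tau=0$, we get
\[
|\Sigma(f_1f_2g)|=6,\qquad|\Sigma(f_1)|=4.
\]
Lemma~\ref{lem:two} with $r=2$ gives $D=22$, and a signed count $66=A(5,2)$ in order five. By Proposition~\ref{prop:real}, $\mu_5\ge93=N_5$.

In Appendix~\ref{app:seven}, we start from the intermediate tower of order four, where $\Sigma(\tilde f\tilde g)=22$. We obtain an admissible tower of order five and $f_1,f_2,g\in\M_5$ with
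\begin{equation}\label{eq:seven}
\Sigma(f_1f_2g)=118,\qquad\Sigma(f_1+g)=66.
\end{equation}
Lemma~\ref{lem:two} with $r=3$ and $\tau=1$ gives a signed count
\[
4\,(4\cdot118+2\cdot66)=2416=A(7,3)
\]
in order seven. By Proposition~\ref{prop:real}, $\mu_7\ge3728=N_7$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have bounded the number of stable sliding vector fields on an intersection of $m$ discontinuity sets by $N_m$, and we have shown that this bound is attained for all even $m$ and for $m=1,3,5,7$. In particular, the uniqueness of stable sliding found in \cite{KK} holds only for $m\le2$. In higher codimension the number of coexisting stable sliding motions can grow factorially, even for a piecewise constant system with a prescribed regularization.

We have not been able to decide whether $\mu_m=N_m$ for odd $m\ge9$. For these $m$, Theorem~\ref{thm:main} gives the leading term $m!/2$ and the order of the correction, but not its constant. By Proposition~\ref{prop:real}, equality would follow from an admissible tower and a multi-affine $f$ with $\Sigma(f)=A(m,\frac{m-1}2)$.

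Two further questions remain. First, our examples with more than $m!/2$ stable sliding vector fields use specially chosen regularization functions. We do not know the maximum in odd codimension when these functions are prescribed. Second, Definition~\ref{def:slide} concerns only equilibria of \eqref{eq:layer}. Periodic and more complicated attractors of the layer problem can also keep solutions near $\Lambda$, and our bound does not count them.

\appendix
\section{Calculations for codimension seven}\label{app:seven}

We prove \eqref{eq:seven}. Let $(F,Z)$ be the admissible tower of order four with $\Sigma(\tilde f\tilde g)=22$, and put $\rho=\tilde f/\tilde g$. Since $|Z|=24$, we have $\sgn\rho=\sigma$ at all zeros except one, say $z_*$. Let $\rho_*=\rho(z_*)$, which is nonzero. We may assume that $\rho\ne\rho_*$ at the other zeros. To arrange this, add to $\tilde f$ a small affine function that vanishes at $z_*$ and at no other point of $Z$. Choose $\rho_-<\rho_*<\rho_+$ such that $\rho_*$ is the only value of $\rho$ on $Z$ in $[\rho_-,\rho_+]$. We then have
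\begin{equation}\label{eq:three}
\Sigma(1)=0,\qquad\Sigma(\rho)=22,\qquad\Sigma(\rho w)=24,
\end{equation}
where $w$ is any function that is negative at $z_*$ and positive at the other zeros.

Extend with weight $\tilde g$, and put $\theta_i=\gamma+(i-1)N$. By Lemma~\ref{lem:ext}(iii), there are $f_0,g,f_2\in\M_5$ whose limiting values, divided by $\tilde g(z)$, are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
i&f_0&g&f_2\\\hline
1&\rho&\theta_1(\rho-\rho_+)&\frac32(\rho-\rho_-)\\
2&\rho+M&\theta_2(\rho-\rho_*)+\frac12(\rho_*+M)&\frac12\rho\\
3&\rho&\theta_3(\rho-\rho_*)+\frac12\rho_*&-\frac12\rho\\
4&\rho+2M'&\theta_4\rho+M'&-\frac32\rho\\
5&\rho&\theta_5(\rho-\rho_*)+\frac12\rho_*&-\frac52\rho
\end{array}
\]
Indeed, the coefficients of $\rho$ in the three columns are $1$, $\theta_i$ and $\frac52-i$, which are affine in $i$. Put $f_1=f_0-g$. We choose the positive parameters in this order: $\gamma$ small, then $M$ large, then $N$ large, then $M'$ large. The parameter $\delta$ of the extension is chosen last.

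By \eqref{eq:sheet}, sheet $i$ contributes to the signed count of a product of an odd number of these polynomials the amount $(-1)^{i-1}\Sigma(\pi)$, where $\pi$ is the product of the corresponding entries. From \eqref{eq:three} we get
\[
\Sigma(f_1+g)=\Sigma(f_0)=22+0+22+0+22=66.
\]
For $f_1f_2g$ there are three cases, in which we identify the polynomials with their entries.
\begin{itemize}
\item On sheet $1$, the entry $f_1=\rho-\gamma(\rho-\rho_+)$ has the sign of $\rho$, and $f_2g$ is negative exactly at $z_*$. The contribution is $24$.
\item On sheets $2$, $3$ and $5$, we have $f_1=g=f_0/2\ne0$ at $z_*$. At all other zeros $f_1g<0$, because $N$ is large. Moreover, $(-1)^{i-1}f_2$ has the sign of $-\rho$. Each of these sheets contributes $24$.
\item On sheet $4$, both $f_1$ and $g$ are positive, and $(-1)^{i-1}f_2$ has the sign of $\rho$. The contribution is $22$.
\end{itemize}
In particular, none of the limiting values of $f_0,f_1,f_2,g$ is zero, and $\Sigma(f_1f_2g)=4\cdot24+22=118$. This proves \eqref{eq:seven}.

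\end{document}
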